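# Every 5/3-tough graph is resistance positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every 5/3-tough graph on at least three vertices admits edge weights with positive resistance curvature. The curvature can be prescribed freely, subject only to $\sum_v p_v=1$ and $0<p_v<1/2$. These graphs are also fractionally Hamiltonian, as Scheinerman and Ullman conjectured with 2 in place of 5/3. In the other direction, for every $t<397/244$ we construct a $t$-tough graph that is not resistance nonnegative. The toughness thresholds for the three properties coincide. The best previous bounds on them were $3/2$ and $2$; we place their common value between $1.627$ and $1.667$.

## 1. Introduction

Graphs are finite and simple, and $c(G)$ is the number of components of $G$. For $t>0$, a graph is **$t$-tough** if $|S|\ge t\,c(G-S)$ whenever $c(G-S)\ge2$ [3]. Such a graph is connected.

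Let $G=(V,E)$ be connected, with positive edge weights $\kappa$. Choose a spanning tree $T$ with probability proportional to $\prod_{e\in T}\kappa_e$. The **resistance curvature** of Devriendt and Lambiotte [5] is
$$p_v(\kappa)=1-\tfrac12\,\mathbb E\deg_T(v).$$
It satisfies $\sum_vp_v=1$. Following Devriendt [4], $G$ is **resistance nonnegative** (RN) if some $\kappa$ gives $p_v\ge0$ for all $v$. It is **resistance positive** (RP) if some $\kappa$ gives $p_v>0$ for all $v$.

A graph is **fractionally Hamiltonian** (FH) if it has an edge weighting with values in $[0,1]$ and total weight $|V|$ in which every nontrivial edge cut has weight at least 2 [10].

Let $t_{\rm RN}$, $t_{\rm RP}$ and $t_{\rm FH}$ be the infima of those $t$ for which every $t$-tough graph on at least three vertices has the indicated property.

### Previous results

Devriendt [4] characterized RN and RP graphs by distributions on spanning trees. Using a theorem of Fiedler [6] for the second implication, he showed that
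$$\text{Hamiltonian}\ \Longrightarrow\ \text{RP}\ \Longrightarrow\ \text{1-tough}.$$
He conjectured that $t_{\rm RP}$ is finite and asked whether 1-toughness suffices. Earlier, Scheinerman and Ullman [10, §2.3] had shown that $t_{\rm FH}\ge3/2$ and conjectured that 2-tough graphs are FH. The subsequent progress is as follows.

* Agrahari, Bibby, Boros, Garcia, Heidercheidt and Wang [1] found 1-tough graphs that are not RN.
* Wang [11] proved that FH implies RP and that $3/2\le t_{\rm RN}\le t_{\rm RP}\le t_{\rm FH}\le10$. For the upper bound, he showed that a connected non-FH graph has a non-Hamiltonian chordal spanning supergraph, and applied the theorem of Kabela and Kaiser [8].
* Garcia [7] proved that $t_{\rm RN}=t_{\rm RP}$ and asked for the value.
* The recent preprint [12] announces that 2-tough chordal graphs are Hamiltonian. With Wang's reduction, this gives $t_{\rm FH}\le2$.

Thus the best previous bounds are $3/2$ and $2$. A Hamiltonicity threshold for chordal graphs cannot give an upper bound below $7/4$, because there are non-Hamiltonian chordal graphs with toughness arbitrarily close to $7/4$ [2].

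### New results

**Theorem 1.** *Let $G=(V,E)$ be a $5/3$-tough graph on $n\ge3$ vertices.*

**(a)** *For any distinct $a,b\in V$, there is a probability distribution on the spanning trees of $G$ in which $a$ and $b$ have expected degree $1$ and all other vertices have expected degree $2$.*

**(b)** *A positive function $p:V\to\mathbb R$ is the resistance curvature of some positive edge weighting of $G$ if and only if $\sum_vp_v=1$ and $p_v<1/2$ for all $v$. In particular, $G$ is RP and admits constant curvature $1/n$.*

**(c)** *$G$ is fractionally Hamiltonian.*

**Theorem 2.** *For every $0<t<397/244$ there is a $t$-tough graph that is not RN.*

**Theorem 3.** *The three thresholds coincide, and*
$$1.627<\frac{397}{244}\le t_{\rm RN}=t_{\rm RP}=t_{\rm FH}\le\frac53 .$$

The gap between the bounds drops from $1/2$ to less than $0.04$. We do not determine the exact threshold.

Theorem 1 comes from an inequality for minimum spanning trees (Proposition 7). To prove that inequality, we run Kruskal's algorithm and attach a potential to each current component. The potential does not decrease when components merge, and its derivative between mergers is bounded below. Toughness is used only to bound its final value. No Hamiltonicity theorem is needed.

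## 2. A potential on pairs of vertex sets

In Sections 2 and 3 we fix $t=5/3$. In this section $G=(V,E)$ is any graph.

For $A,X\subseteq V$, let $k_A(X)$ be the number of components of $G[X]$ whose vertices all lie in $A$. For $A\subseteq B\subseteq V$ with $B\ne\varnothing$, define
$$m(A,B)=\max_{S\subseteq B}\bigl(t\,k_A(B\setminus S)-|S|\bigr),\qquad \ell(B)=m(B,B)-t .$$
Both numbers lie in $\frac13\mathbb Z$. Taking $S=\varnothing$ shows that both are nonnegative.

Call the pair $(A,B)$ **open** if $m(A,B)\le\ell(B)$, and **closed** otherwise. Put
$$f(A,B)=\lceil2m(A,B)\rceil,\qquad
g(A,B)=\begin{cases}2\lfloor m(A,B)\rfloor&\text{if $(A,B)$ is open},\\ \lfloor2\ell(B)\rfloor&\text{if $(A,B)$ is closed}.\end{cases}$$
The potential is
$$\Phi(A,B)=f(A,B)+g(A,B).$$
We also set $\Phi(\varnothing,\varnothing)=0$.

**Lemma 4.** *Let $A\subseteq B\subseteq V$ with $B\neq\varnothing$.*

1. *$f(\varnothing,B)=g(\varnothing,B)=0$.*
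2. *$f(B,B)-g(B,B)\ge4$.*
3. *If $v\notin B$, then $f(A,B\cup\{v\})\ge f(A,B)-2$.*
4. *If $A'\subseteq A$, then $g(A',B)\le g(A,B)$.*
5. *Write $m(A,B)=j+r/3$ with $j\in\mathbb Z$ and $r\in\{0,1,2\}$. Then $f(A,B)=2j+r$ and $g(A,B)\le2j$. Consequently $\Phi(A,B)\le\lfloor4m(A,B)\rfloor$, with equality if $(A,B)$ is open.*
6. *If $(A,B)$ is closed and $S$ attains $m(A,B)$, then $B\setminus S\subseteq A$.*

*Proof.* (1) We have $m(\varnothing,B)=0\le \ell(B)$.

(2) The pair $(B,B)$ is closed. The difference is $\lceil2\ell(B)+10/3\rceil-\lfloor2\ell(B)\rfloor$, which is an integer and is at least $10/3$.

(3) Adding $v$ to an optimal set $S$ gives $m(A,B\cup\{v\})\ge m(A,B)-1$.

(4) We have $m(A',B)\le m(A,B)$. The claim follows at once if both pairs are open or both are closed. Otherwise $(A',B)$ is open and $(A,B)$ is closed. The integer $2\lfloor m(A',B)\rfloor$ is then at most $2\ell(B)$, and hence at most $\lfloor 2\ell(B)\rfloor$.

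(5) For $r=0,1,2$ we have $\lceil2r/3\rceil=\lfloor4r/3\rfloor=r$. Thus $f=2j+r$ and $\lfloor4m\rfloor=4j+r$. If the pair is open, then $g=2j$. If it is closed, then $\ell\le m-\frac13\le j+\frac13$, so $g\le2j$.

(6) Otherwise $k_B(B\setminus S)\ge k_A(B\setminus S)+1$. This gives $m(B,B)\ge m(A,B)+t$, so the pair is open. ∎

**Lemma 5 (merging).** *Let $B_1,B_2\subseteq V$ be disjoint, and let $A_i\subseteq B_i$. Suppose that $G$ has no edge between $A_1$ and $B_2$, and none between $A_2$ and $B_1$. Then*
$$\Phi(A_1\cup A_2,\;B_1\cup B_2)\ge\Phi(A_1,B_1)+\Phi(A_2,B_2).$$

*Proof.* We may assume that $B_1$ and $B_2$ are nonempty. Put $A=A_1\cup A_2$ and $B=B_1\cup B_2$. Write $m,\ell,f,g$ for the quantities of $(A,B)$, and $m_i,\ell_i,f_i,g_i$ for those of $(A_i,B_i)$.

Every neighbour in $B$ of a vertex of $A_i$ lies in $B_i$. Therefore
$$k_A(B\setminus S)=k_{A_1}(B_1\setminus S)+k_{A_2}(B_2\setminus S)\qquad\text{for all }S\subseteq B.$$
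It follows that $m=m_1+m_2$. Moreover, if $S_i$ attains $m_i$ for $i=1,2$, then $S_1\cup S_2$ attains $m$.

If $(A,B)$ is open, Lemma 4(5) gives
$$\Phi(A,B)=\lfloor4m\rfloor\ge\lfloor4m_1\rfloor+\lfloor4m_2\rfloor\ge\Phi(A_1,B_1)+\Phi(A_2,B_2).$$

Suppose now that $(A,B)$ is closed. By Lemma 4(6), $B_2\setminus S_2\subseteq A_2$, so there is no edge between $B_2\setminus S_2$ and $B_1$. Combining $S_2$ with a set attaining $m(B_1,B_1)$ gives $m(B,B)\ge m(B_1,B_1)+m_2$. By this and the symmetric argument,
$$\ell\ge\ell_1+m_2,\qquad \ell\ge\ell_2+m_1 .$$
Since $\ell<m_1+m_2$, we get $\ell_i<m_i$ for both $i$. So both pairs $(A_i,B_i)$ are closed, and
$$g\ge\lfloor2\ell_1\rfloor+\lfloor2m_2\rfloor=g_1+\lfloor2m_2\rfloor\ge g_1+g_2. \tag{1}$$

Write $m_i=j_i+r_i/3$ as in Lemma 4(5). If $r_1+r_2\le2$, then $f=f_1+f_2$, and (1) finishes the proof.

If $r_1+r_2\ge3$, then $f=f_1+f_2-1$. By symmetry we may assume $r_2=2$. Then $\lfloor2m_2\rfloor=2j_2+1\ge g_2+1$, so (1) gives $g\ge g_1+g_2+1$. Again $f+g\ge f_1+g_1+f_2+g_2$. ∎

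## 3. An inequality for minimum spanning trees

Let $w:V\to\mathbb R$ take distinct values. For $C\subseteq V$ and $h\in\mathbb R$, put
$$C_h=\{v\in C:w_v\le h\},\qquad \Psi(C,h)=\int_0^\infty\Phi(C_{h-s},C_{h+s})\,ds .$$
The integrand is bounded, and it vanishes for large $s$ by Lemma 4(1). The integrands for $h$ and $h'$ differ on a set of measure at most $2|C|\,|h-h'|$. Hence $\Psi(C,\cdot)$ is Lipschitz.

Call $h$ **generic** if $2h\ne w_u+w_v$ for all $u,v\in V$, including $u=v$. All but finitely many $h$ are generic.

**Lemma 6 (growth).** *If $C\ne\varnothing$ and $h$ is generic, then*
$$\frac{\partial\Psi}{\partial h}(C,h)\ge4-4\,|C\setminus C_h| .$$

*Proof.* If $C_h=\varnothing$, then $\Psi(C,\cdot)$ vanishes near $h$ and the right side is at most $0$. So assume $C_h\ne\varnothing$.

The numbers $|w_v-h|$ are positive and distinct. List $C$ as $v_1,\dots,v_k$ in increasing order of these numbers. As $s$ increases, the pair $(C_{h-s},C_{h+s})$ runs through a sequence
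$$(A_0,B_0)=(C_h,C_h),\quad(A_1,B_1),\quad\dots,\quad(A_k,B_k)=(\varnothing,C).$$
If $w_{v_i}<h$, step $i$ deletes $v_i$ from the first set; call this a *low* step. If $w_{v_i}>h$, step $i$ adds $v_i$ to the second set; call this a *high* step. There are $|C\setminus C_h|$ high steps.

Put $\Delta_if=f(A_{i-1},B_{i-1})-f(A_i,B_i)$, and define $\Delta_ig$ in the same way. Since $\Phi(A_k,B_k)=0$,
$$\Psi(C,h)=\sum_{i=1}^k|w_{v_i}-h|\,(\Delta_if+\Delta_ig).$$
The sequence of pairs does not change under a small change of $h$. Therefore
$$\frac{\partial\Psi}{\partial h}(C,h)=\sum_{i\text{ low}}(\Delta_if+\Delta_ig)-\sum_{i\text{ high}}(\Delta_if+\Delta_ig).$$

At a low step, $\Delta_ig\ge0$ by Lemma 4(4), so
$$\Delta_if+\Delta_ig\ge\Delta_if-\Delta_ig.$$
At a high step, $\Delta_if\le2$ by Lemma 4(3), so
$$-(\Delta_if+\Delta_ig)\ge\Delta_if-\Delta_ig-4.$$
The sum of $\Delta_if-\Delta_ig$ over all steps telescopes to $f(C_h,C_h)-g(C_h,C_h)$. This is at least $4$ by Lemma 4(2). ∎

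**Proposition 7.** *Let $G$ be $5/3$-tough, let $a,b$ be distinct vertices, and let $w\in\mathbb R^V$. Then some spanning tree $T$ satisfies*
$$\sum_{v\in V}w_v\deg_T(v)\le2\sum_{v\in V}w_v-w_a-w_b. \tag{2}$$

*Proof.* Give each edge $uv$ the cost $w_u+w_v$. The left side of (2) is the cost of $T$. Let $\mu$ be the minimum cost of a spanning tree.

Adding a constant to all $w_v$ changes both sides of (2) by the same amount, and $\mu$ is continuous in $w$. So we may assume that the $w_v$ are positive and distinct. Fix $H>\max_vw_v$.

Let $G_h$ be the spanning subgraph formed by the edges of cost at most $2h$. Then $G_H=G$. By Kruskal's algorithm, a minimum spanning tree has exactly $c(G_h)-1$ edges of cost greater than $2h$. Thus
$$\int_0^Hc(G_h)\,dh=H+\frac\mu2. \tag{3}$$

Define
$$\Pi(h)=\sum_C\Psi(C,h),$$
where $C$ runs over the vertex sets of the components of $G_h$. The function $\Phi$ is always computed in $G$ itself. Since $w$ is positive, $\Pi(0)=0$.

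*Step 1: $\Pi$ has no downward jumps.* Suppose that components $C^1,\dots,C^r$ merge into $C$ at time $h$. Every edge of $G$ between two different sets $C^i$ has cost at least $2h$.

For all but finitely many $s>0$, no vertex has weight exactly $h-s$. For such $s$, any $u\in C^i_{h-s}$ and $v\in C^j_{h+s}$ satisfy $w_u+w_v<2h$. They are therefore nonadjacent when $i\ne j$. Repeated use of Lemma 5 gives
$$\Phi(C_{h-s},C_{h+s})\ge\sum_i\Phi(C^i_{h-s},C^i_{h+s}).$$
Integrating over $s$ gives $\Psi(C,h)\ge\sum_i\Psi(C^i,h)$, as required.

*Step 2: a lower bound on $\Pi(H)$.* Between mergers, $\Pi$ is Lipschitz. At generic $h$, Lemma 6 gives
$$\Pi'(h)\ge4c(G_h)-4|V\setminus V_h|.$$
We have $\int_0^H|V\setminus V_h|\,dh=\sum_vw_v$. Step 1 and (3) now give
$$\Pi(H)\ge4H+2\mu-4\sum_vw_v. \tag{4}$$

*Step 3: an upper bound on $\Pi(H)$.* Let $A,S\subseteq V$, and suppose that $t\,k_A(V\setminus S)-|S|>0$. By toughness, $G-S$ has exactly one component. This component lies in $A$, so $S\supseteq V\setminus A$. Hence
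$$m(A,V)\le\max\{0,\ \tfrac53-|V\setminus A|\}.$$
In particular $\ell(V)=0$, and so $g(A,V)=0$ for every $A$. Also, $f(A,V)$ is at most $4$, $2$ or $0$ according as $|V\setminus A|$ is $0$, $1$ or at least $2$. In all cases,
$$\Phi(A,V)\le2\,|A\cap\{a,b\}|.$$
Consequently
$$\Pi(H)=\int_0^\infty\Phi(V_{H-s},V)\,ds\le2(H-w_a)+2(H-w_b). \tag{5}$$

Together, (4) and (5) give $\mu\le2\sum_vw_v-w_a-w_b$. ∎

## 4. Proof of Theorem 1

**(a)** Let $e_v$ denote the unit vectors of $\mathbb R^V$. By Proposition 7, no linear functional strictly separates $2\cdot\mathbf 1-e_a-e_b$ from the degree vectors of the spanning trees. So this vector lies in their convex hull, which is assertion (a).

**(b)** We first prove necessity. Toughness and $n\ge3$ imply that every vertex $v$ has at least two neighbours. So $v$ has degree at least 1 in every spanning tree, and degree at least 2 in some spanning tree. Positive edge weights give every spanning tree positive probability. Hence $p_v<1/2$. The identity $\sum_vp_v=1$ always holds.

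For sufficiency, let $P(G)\subset\mathbb R^E$ be the convex hull of the indicator vectors of the spanning trees. We use the following theorem of Devriendt [4, Theorem 2.10]: as $\kappa$ ranges over the positive edge weightings, the vector $(\Pr[e\in T])_{e\in E}$ ranges over exactly the relative interior of $P(G)$.

Consider the affine map
$$\pi(x)_v=1-\tfrac12\sum_{e\ni v}x_e .$$
The polytope $\pi(P(G))$ lies in the hyperplane $\sum_vp_v=1$. By (a), it contains every point $(e_a+e_b)/2$ with $a\neq b$. It therefore contains their convex hull, which is
$$\Bigl\{p:\ \sum_vp_v=1,\ \ 0\le p_v\le\tfrac12\text{ for all }v\Bigr\}.$$
So every $p$ with sum $1$ and $0<p_v<1/2$ for all $v$ lies in the relative interior of $\pi(P(G))$.

An affine map sends the relative interior of a convex set onto the relative interior of its image [9, Theorem 6.6]. Hence $p=\pi(x)$ for some $x$ in the relative interior of $P(G)$. By Devriendt's theorem, $p=p(\kappa)$ for some $\kappa$.

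**(c)** Choose an edge $ab$. Let $x$ be the vector of edge probabilities of the distribution in (a). Obtain $y$ from $x$ by adding $1$ on the edge $ab$. Every vertex has $y$-degree 2, so $y$ has total weight $n$.

Consider a nontrivial cut $\partial X$, with the side $X$ chosen so that $a\notin X$. Let $E[X]$ be the set of edges inside $X$. Then $y(E[X])=x(E[X])\le|X|-1$, so
$$y(\partial X)=2|X|-2y(E[X])\ge2.$$
Finally, for an edge $uv$, the cut $\partial\{u,v\}$ is nontrivial because $n\ge3$. Its weight is $4-2y_{uv}$, so $y_{uv}\le1$. ∎

## 5. Lower bounds

We use balls in a metric tree as certificates. Such certificates arise from linear programming duality, as in Wang [11, §2]. Joining many copies of a block to universal vertices is a standard device in toughness constructions [2, 3].

### 5.1. Ball systems

Let $Q$ be a finite tree with positive edge lengths and a root $o$. We view $Q$ as a continuous metric space with distance $d$, drawn with $o$ at the top.

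A **ball system** in $Q$ is a finite indexed family of closed balls, with centres $z_v$ and radii $r_v\ge0$, such that every leaf other than $o$ is a centre. Repeated balls are allowed. The **deficit** of the system is
$$\operatorname{length}(Q)-\sum_vr_v .$$

Let $\Gamma$ be the intersection graph of the balls. A component of $\Gamma-S$ is **rootless** if none of its balls contains $o$. The system is **$t$-good** if, for every set $S$ of balls, $\Gamma-S$ has at most $|S|/t$ rootless components.

**Lemma 8.** *Let $0<t\le2$. If there is a $t$-good ball system with positive deficit, then there is a $t$-tough graph that is not RN.*

*Proof.* Let $\delta>0$ be the deficit, and let $R=\max_{z\in Q}d(o,z)$. Glue $k$ copies of $Q$ at their roots to form a tree $Q^*$. Take the $k$ copies of the ball system, regarding each ball as a subset of its own copy of $Q$. Add two balls with centre $o$ and radius $R$, each equal to all of $Q^*$. Let $G$ be the intersection graph of all these sets. Every edge $uv$ of $G$ satisfies
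$$d(z_u,z_v)\le r_u+r_v. \tag{6}$$

Suppose that $G-S$ is disconnected. Then $S$ contains the two added vertices. At most one component of $G-S$ has a member containing $o$. Every other component is a rootless component within one of the copies. Hence
$$|S|\ge2+t\,(c(G-S)-1)\ge t\,c(G-S),$$
so $G$ is $t$-tough.

Suppose that $G$ is RN. Choose weights with curvature $p\ge0$, and let $x_e=\Pr[e\in T]$. For every nonempty vertex set $X$,
$$x(\partial X)=\sum_{v\in X}(2-2p_v)-2x(E[X])\ge2-2\sum_{v\in X}p_v. \tag{7}$$

For $z\in Q^*$, let $X_z$ be the set of vertices $v$ such that $z$ lies on the path from $o$ to $z_v$. This set is nonempty, because every leaf other than $o$ is a centre. The points $z$ with $v\in X_z$ form a set of length $d(o,z_v)$. Those for which $X_z$ contains exactly one of $u,v$ form a set of length $d(z_u,z_v)$. Integrating (7) with $X=X_z$ over $Q^*$ therefore gives
$$\sum_{uv\in E}x_{uv}\,d(z_u,z_v)\ge2\operatorname{length}(Q^*)-2\sum_vp_v\,d(o,z_v)\ge2\operatorname{length}(Q^*)-2R .$$

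By (6), the left side is at most $\sum_vr_v(2-2p_v)\le2\sum_vr_v$. Since $\operatorname{length}(Q^*)-\sum_{v\in V(G)}r_v=k\delta-2R$, we obtain $k\delta\le3R$. So $G$ is not RN when $k>3R/\delta$. ∎

### 5.2. Proof of Theorem 2

It suffices to treat $t=\frac32+\varepsilon$ with $\varepsilon$ rational and
$$\frac18\le\varepsilon<\frac{31}{244}.$$
Choose a positive integer $N$ for which $(\frac32-11\varepsilon)N$ and $3(8\varepsilon-1)N$ are integers.

**The tree.** We name the nodes by their types.

* The root $o$ has $N$ children of type $q_1$.
* Each $q_1$ has three children of type $q_2$.
* Each $q_2$ has two children: a leaf of type $y$ and a node of type $q_3$.
* Each $q_3$ has three children of type $q_4$.
* Each $q_4$ has two children, which are leaves of type $q_5$.

Edges of types $q_3q_4$ and $q_4q_5$ have length 1. All other edges have length 2.

**The balls.** Take the following balls:

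* every leaf of type $y$ or $q_5$, as a ball of radius 0;
* every closed edge, as a ball centred at its midpoint;
* a ball $B(q)$ of radius 2 centred at each node $q$ of type $q_1$, $q_2$ or $q_3$;
* a ball $B(q)$ of radius 1 centred at each node $q$ of type $q_4$;
* $(\frac32-11\varepsilon)N$ *small root balls*, with centre $o$ and radius 2;
* $3(8\varepsilon-1)N$ *large root balls*, with centre $o$ and radius 6.

Each ball is a single leaf or a union of closed edges.

**The deficit.** Each of the $N$ branches at $o$ has length $2+3\cdot6+9\cdot3=47$. Its edge balls have total radius $47/2$. Its balls $B(q)$ have total radius $7\cdot2+9=23$. The deficit divided by $N$ is therefore
$$47-\frac{47}2-23-2\Bigl(\frac32-11\varepsilon\Bigr)-18(8\varepsilon-1)=\frac{31}2-122\varepsilon>0 .$$

**The system is $t$-good.** Give each ball of positive radius one unit of charge. It places this charge on nodes that it contains, as follows.

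| Ball | Charge placed |
|---|---|
| an edge | $1$ on its lower end |
| $B(q_4)$ | $\frac12$ on each of its two leaves $q_5$ |
| $B(q_3)$ | $\varepsilon$ on each of its six leaves $q_5$, and $1-6\varepsilon$ on $q_3$ |
| $B(q_2)$ | $7\varepsilon-\frac12$ on $q_3$, and $\frac32-7\varepsilon$ on $y$ |
| $B(q_1)$ | $1-6\varepsilon$ on each of its three nodes $q_2$, and $18\varepsilon-2$ on $q_1$ |
| the small root balls together | $\frac32-11\varepsilon$ on each $q_1$ |
| the large root balls together | $8\varepsilon-1$ on each $y$ |

Root balls of the same kind contribute equally. All the amounts are nonnegative, and each ball spends exactly one unit.

*Claim.* Let $u$ be a ball whose highest node $q$ is not $o$. Then the balls containing the edge directly above $q$ place total charge at least $t$ on the nodes of $u$.

The edge above $q$ is itself a ball, and it places charge 1 on $q$. The next table lists all possibilities for $u$. In each row, the contributing balls contain the edge above $q$, and the amounts add up to $\frac12+\varepsilon$.

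| $u$ | $q$ | Further charge on $u$ |
|---|---|---|
| leaf $q_5$, or edge $q_4q_5$ | $q_5$, or $q_4$ | on $q_5$: $\frac12$ from $B(q_4)$ and $\varepsilon$ from $B(q_3)$ |
| leaf $y$, or edge $q_2y$ | $y$, or $q_2$ | on $y$: $\frac32-7\varepsilon$ from $B(q_2)$ and $8\varepsilon-1$ from the large root balls |
| edge $q_3q_4$, or $B(q_4)$ | $q_3$ | on $q_3$: $1-6\varepsilon$ from $B(q_3)$ and $7\varepsilon-\frac12$ from $B(q_2)$ |
| edge $q_2q_3$, or $B(q_3)$ | $q_2$ | on $q_3$: $7\varepsilon-\frac12$ from $B(q_2)$; on $q_2$: $1-6\varepsilon$ from $B(q_1)$ |
| edge $q_1q_2$, or $B(q_2)$ | $q_1$ | on $q_2$: $1-6\varepsilon$ from $B(q_1)$; on $q_1$: $18\varepsilon-2$ from $B(q_1)$ and $\frac32-11\varepsilon$ from the small root balls |

This proves the claim.

Now let $K$ be a rootless component of $\Gamma-S$. The union of its balls is a subtree with a highest node $q\ne o$. Every ball containing the edge above $q$ belongs to $S$, since otherwise it would belong to $K$ and reach higher than $q$. Apply the claim to a ball of $K$ that contains $q$. It shows that the balls of $S$ place charge at least $t$ on the union of $K$.

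Different components have disjoint unions, and the balls of $S$ have total charge at most $|S|$. So there are at most $|S|/t$ rootless components. The system is $t$-good, and Lemma 8 completes the proof. ∎

### 5.3. Proof of Theorem 3

Every FH graph is RP [11]. Theorems 1 and 2 therefore give
$$\frac{397}{244}\le t_{\rm RN}\le t_{\rm RP}\le t_{\rm FH}\le\frac53 .$$
It remains to show that $t_{\rm FH}\le t_{\rm RN}$.

Let $0<t<t_{\rm FH}$. Choose a $t$-tough graph $G=(V,E)$ on $n\ge3$ vertices that is not FH. We use the certificate constructed in [11, §2] from a laminar optimal solution of the dual linear program. It consists of a tree $Q$ with positive edge lengths and a map $\alpha:V\to V(Q)$ such that:

* $\operatorname{length}(Q)>n/2$;
* $d(\alpha(u),\alpha(v))\le1$ for every $uv\in E$;
* every edge of $Q$ has points of $\alpha(V)$ on both sides, so every leaf lies in $\alpha(V)$.

Take the ball of radius $1/2$ about $\alpha(v)$ for each $v\in V$. The intersection graph $\Gamma$ contains $G$ as a spanning subgraph, so it is $t$-tough. Choose the root $o$ in the intersection of two of the balls, subdividing an edge if necessary. This gives a ball system with positive deficit.

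The system is $t$-good. If $\Gamma-S$ has at least two components, this follows from toughness. If $\Gamma-S$ has exactly one component and it is rootless, then $S$ contains the two chosen balls, so $|S|\ge2\ge t$.

By Lemma 8, there is a $t$-tough graph that is not RN, so $t\le t_{\rm RN}$. Letting $t$ increase to $t_{\rm FH}$ completes the proof. ∎
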